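\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euB}{\mathfrak B}
\newcommand{\kb}{\bar\kappa}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Free ideals in extensions of degree $p^2$]{Galois module structure
of ideals in extensions of local fields of degree $p^2$, with and without
a Galois scaffold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fully ramified Galois extension of degree $p^2$ of local fields of
characteristic $p$, Byott and Elder decided when the ring of integers is
free over its associated order, under conditions that provide a Galois
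scaffold. We remove those conditions, and decide the question for every
fractional ideal and every prime $p$. Besides the Galois group and the
ramification numbers, the answer involves one further integer, which can be
read off from the equations of the extension. For $p\geq 7$, an extension
without a scaffold has, up to scalars, either no free ideal or exactly two.
The same criterion holds in characteristic $0$ when the absolute
ramification index exceeds the largest upper ramification number.
\end{abstract}

\maketitle

\section{Introduction}

In a ramified $C_p$-extension of local fields of characteristic $p$, it is
known when the ring of integers is free over its associated order
\cite{aiba,deSmit}, and likewise for each fractional ideal \cite{huynh}; see
\cite{ferton} for characteristic $0$. Byott and Elder \cite{BE} took the step
to degree $p^2$. They found two inequalities that guarantee a Galois
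scaffold. Under these, they proved that the ring of integers is free exactly
when the least residue modulo $p^2$ of the second ramification number divides
$p^2-1$ \cite[Thm 1.1]{BE}.

Most later work retains the scaffold. There is a numerical criterion for each
ideal when the scaffold has high enough precision \cite[Thm 3.1]{BCE}, and
the theorem of \cite{BE} has been carried over to a family of cyclic
extensions in characteristic $0$ \cite{KS}. By \cite{keating}, the extensions
with a scaffold are the semistable extensions, whose ideals Bondarko studied
in \cite{bon02}. Bondarko also proved that, under additional hypotheses, an
abelian extension with a free ideal is semistable, and he showed by example
that those hypotheses cannot simply be dropped \cite{bon07}. Related Galois
modules are computed for many other $C_p\times C_p$-extensions in \cite{BLP}.

Here we treat all ideals, and assume no scaffold. In \S1.2 we attach to the
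extension an integer $g\geq0$, its \emph{deficit}. It is either $0$ or prime
to $p$, and it vanishes exactly when there is a Galois scaffold (\S3.3). In
characteristic $p$ it is given by the formula of Lemma \ref{formula}, and
$g=0$ is the hypothesis of \cite[Thm 1.1]{BE}. Write $r(a)$ for the least
nonnegative residue of $a$ modulo $p^2$. Call an ideal \emph{free} if it is
free over its associated order.

\begin{theorem}\label{main}
Let $K_0$ be a local field with perfect residue field of characteristic $p$.
Let $K_2/K_0$ be a fully ramified Galois extension of degree $p^2$, with
group $G$, lower ramification numbers $b_1\leq b_2$ and deficit $g$. If $K_0$
has characteristic $0$, assume that $v_0(p)>b_1+(b_2-b_1)/p$. Let
$h\in\mathbb Z$ and put $c=r(b_2-h)$.
\begin{enumerate}
\item[(i)] Let $g=0$, and put $r_{j,k}=r(c+jpb_1+kb_2)$ for $0\leq j,k<p$.
Then $\euP_2^h$ is free if and only if
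\begin{equation}\label{cond1}
r_{j,k}+r_{j',k'}\geq c\quad\text{whenever } j+j'<p,\ k+k'<p,
\end{equation}
and, in the case that $G$ is cyclic, also
\begin{equation}\label{cond2}
r_{j,k}+r_{j',k'}+b_2-p^2b_1\geq c\quad\text{whenever }
j+j'\geq p,\ k+k'<p-1.
\end{equation}
\item[(ii)] Let $g>0$. Then $\euP_2^h$ is free if and only if either
$(g,c)=(1,p-1)$ or
\begin{equation}\label{cond3}
c<\min\{g,p\}\quad\text{and}\quad (p-1)g\leq 2p+c.
\end{equation}
For $p\geq7$, this says that $(g,c)$ is one of $(1,0)$, $(1,p-1)$, $(2,0)$,
$(2,1)$.
\end{enumerate}
When $\euP_2^h$ is free, every element of valuation $h+c$ is a generator.
\end{theorem}

The proof occupies \S2, apart from a finite check for five small primes in
\S3.1. Condition \eqref{cond1} is the criterion of \cite{BCE}, and
\eqref{cond2} is the correction that it needs when the precision is low.
Part (i) is proved by adapting \cite[\S2.4]{BE}, and most of the work lies
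in part (ii). The case $h=0$ is made explicit in Corollary \ref{ring}. We do
not treat extensions in characteristic $0$ with
$v_0(p)\leq b_1+(b_2-b_1)/p$, or extensions of higher degree.

\subsection{Notation}
We largely follow \cite{BE}. Choose $\sigma_2$ of order $p$ in the last
nontrivial ramification group, and $\sigma_1\in G\setminus
\langle\sigma_2\rangle$, with $\sigma_2=\sigma_1^p$ if $G$ is cyclic. Let
$K_1$ be the fixed field of $\sigma_2$, and put $\Psi_2=\sigma_2-1$. The
field $K_i$ has normalized valuation $v_i$, ring of integers $\euO_i$,
maximal ideal $\euP_i$ and prime element $\pi_i$. The residue field is
$\kappa$, with algebraic closure $\kb$. The associated order of $\euP_2^h$ is
$\euA=\{f\in K_0[G]:f\euP_2^h\subseteq\euP_2^h\}$.

The extension $K_i/K_{i-1}$ has ramification number $b_i$, and under our
hypotheses $b_1\equiv b_2\not\equiv0\bmod p$ \cite[IV \S2]{serre}. We have
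$v_2((\sigma_i-1)y)\geq v_2(y)+b_i$, with equality if $p\nmid v_2(y)$. The
same holds for $\sigma_1$ and $v_1$ on $K_1$. Put $u_2=b_1+(b_2-b_1)/p$.
Since $v_0(p)\geq u_2+1$,
\begin{equation}\label{omega}
\omega:=v_2(p)-(p-1)b_2\geq p^2+p(p-1)b_1+b_2.
\end{equation}
In characteristic $p$ we have $\omega=\infty$, and all congruences involving
$\omega$ are equalities.

\subsection{Definition of the deficit}
Choose $X\in K_2$ such that
\begin{equation}\label{X}
v_2(X)=-b_2,\qquad \Psi_2X\equiv1\bmod\euP_2^\omega.
\end{equation}
Because $\Psi_2^{p-1}\equiv\Tr_{K_2/K_1}\bmod p$, one may take
$X=\Psi_2^{p-2}y/\Tr_{K_2/K_1}y$ for any $y$ with $v_2(y)=-(p-1)b_2$.

Every element of $K_i$ is the sum of an element of $K_{i-1}$ and an element
that is zero or has valuation prime to $p$. As
$\Psi_2(\sigma_1-1)X\in\euP_2^\omega$, it follows that
\begin{equation}\label{eta}
(\sigma_1-1)X\equiv\eta-\mu\bmod\euP_2^{\omega-b_2},
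\end{equation}
where $\mu\in K_0$, $\eta\in K_1$, and either $\eta=0$ or $p\nmid v_1(\eta)$.
Both $v_2(\mu)$ and $v_2(\eta)$ are at least $b_1-b_2$. Define
$$g=\max\{0,\ pb_1-b_2-v_2(\eta)\},\qquad e=(b_2+g)/p.$$
We fix these choices; Theorem \ref{main} holds however they are made. Note
that $0<e\leq u_2$, and that $v_1(\eta)\geq b_1-e$ with equality if $g>0$.
So if $g>0$, then $e$ is an integer, $e\not\equiv b_1\bmod p$ and
$g\equiv-b_1\bmod p$.

\section{Galois extensions of degree $p^2$ and their free ideals}

\subsection{Computing the deficit in characteristic $p$}
Let $K_0$ have characteristic $p$, and let $\wp(y)=y^p-y$. By
\cite[\S2.1]{BE} we may write $K_i=K_{i-1}(x_i)$, where
$$\wp(x_1)=\beta_1,\quad \wp(x_2)=\beta_2+D_1,\quad
(\sigma_i-1)x_i=1,\quad (\sigma_1-1)x_2=C_1,$$
with $\beta_i\in K_0$ and $v_0(\beta_1)=-b_1$. If $G$ is elementary abelian,
then $C_1=D_1=0$. If $G$ is cyclic, then $C_1,D_1\in K_1$ have valuations
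$-(p-1)b_1$ and $-(p^2-p+1)b_1$. As in \cite[\S2.2]{BE}, we may alter
$\beta_2$ by an element of $\wp(K_0)$ so that
$$\beta_2=\mu_0+\sum_{i=1}^{p-1}\mu_i^p\beta_1^i,\qquad
\mu_0\in\kappa,\quad\mu_i\in K_0.$$
Put $e_i=-v_0(\mu_i^p\beta_1^i)$ for $0<i<p$. Put $e_p=pb_1$ if $G$ is
cyclic, and $e_p=-\infty$ otherwise. Each finite $e_i$ is congruent to $ib_1$
modulo $p$.

\begin{lemma}\label{formula}
The element $X=x_2-\sum_{i=1}^{p-1}\mu_ix_1^i$ satisfies \eqref{X}, and gives
$$g=\max\{0,\ pe_2-b_2,\ \ldots,\ pe_p-b_2\}.$$
\end{lemma}

\begin{proof}
We have $\Psi_2X=1$ and
$$\wp(X)=\mu_0+\sum_{i=1}^{p-1}\Big(\mu_ix_1^i-\mu_i^p\big((\beta_1+x_1)^i
-\beta_1^i\big)\Big)+D_1.$$
Count $D_1$ as the $p$th summand. If $e_i>b_1$, the $i$th summand has
valuation $(p-1)b_1-pe_i$ in $K_1$. All other terms have valuation at least
$-b_1$. Hence $-v_1(\wp(X))$ is either prime to $p$ or at most $b_1$. By
Artin--Schreier theory it is at least $b_2$, with equality if it is prime to
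$p$. So it equals $b_2$ in both cases, and $v_2(X)=-b_2$. Now \eqref{eta}
holds with $\mu=\mu_1$ and
$\eta=C_1-\sum_{i\geq2}\mu_i((x_1+1)^i-x_1^i)$. The nonzero terms of $\eta$
have the distinct valuations $b_1-e_i$, $2\leq i\leq p$.
\end{proof}

In particular, $g=0$ is equivalent to the two inequalities of
\cite[\S2.2]{BE}.

\subsection{A substitute for the Galois scaffold}
From now on the characteristic is arbitrary. Following \cite{elder,BE}, put
$$\sigma_2^{[\mu]}=\sum_{k=0}^{p-1}\binom\mu k\Psi_2^k,\qquad
\Psi_1=\sigma_1\sigma_2^{[\mu]}-1,\qquad \xi=\binom X{p-1}.$$
The elements $\Psi_1,\Psi_2$ need not act regularly on $v_2$. We will see
that they do act regularly on a modified weight $w$.

Choose $x\in K_1$ with $v_1(x)=-b_1$ and $(\sigma_1-1)x\equiv1\bmod\euP_1$.
Since $v_2(x^{-1}\xi)\equiv b_2\bmod p^2$, there is a $\rho\in K_0x^{-1}\xi$
with $v_2(\rho)=h+c$. The elements $\Psi_2^l\rho$, $0\leq l<p$, have
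valuations $h+c+lb_2$, which are distinct modulo $p$. So they are a
$K_1$-basis of $K_2$. Define
$$w\Big(\sum_{l=0}^{p-1}y_l\Psi_2^l\rho\Big)=\min_l\{v_1(y_l)+le\},
\qquad y_l\in K_1.$$
For $y\in K_1$ and $0\leq l<p$, the weight and the valuation are related by
\begin{equation}\label{vw}
v_2(y\Psi_2^l\rho)=h+c+p\,w(y\Psi_2^l\rho)-lg.
\end{equation}
For $f\in K_0[G]$, put $w(f)=w(f\rho)$.

\begin{lemma}\label{weight}
\textup{(a)} We have $w(\Psi_2^p)>pe$. For $y\in K_1^\times$,
\begin{equation}\label{action}
\Psi_1(y\xi)\equiv(\sigma_1y-y)\xi+y\eta\Psi_2\xi
\end{equation}
modulo elements of weight greater than $w(y\xi)+b_1$.

\textup{(b)} For $f=\sum_{0\leq j,k<p}\alpha_{j,k}\Psi_1^j\Psi_2^k$ with
$\alpha_{j,k}\in K_0$,
$$w(f)=\min_{j,k}\{v_1(\alpha_{j,k})+jb_1+ke\}.$$
The $\Psi_1^j\Psi_2^k$ are a basis of $K_0[G]$, the map $f\mapsto f\rho$ is a
bijection onto $K_2$, and $w(ff')\geq w(f)+w(f')$.
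\end{lemma}

\begin{proof}
(a) We have $\Psi_2^p=-\sum_{0<k<p}\binom pk\Psi_2^k$. So $\Psi_2^p$ raises
$v_2$ by at least $pb_2+\omega$, and $w(\Psi_2^p)\geq v_1(p)+e>pe$.

By \eqref{X} and induction, $\Psi_2^l\xi\equiv\binom X{p-1-l}\bmod
X^{p-1-l}\euP_2^\omega$. The $l$th binomial coefficients of $\mu$ and
$\eta-\mu$ have valuation at least $l(b_1-b_2)$ in $K_2$. So \eqref{eta} and
two applications of Vandermonde's identity give, modulo $\xi\euP_2^\omega$,
$$\sigma_1\xi\equiv\sum_{l=0}^{p-1}\binom{\eta-\mu}l\Psi_2^l\xi,\qquad
\Psi_1\xi\equiv\sum_{l=1}^{p-1}\binom\eta l\Psi_2^l\xi.$$
The $l$th term of the last sum has weight at least
$w(\xi)+b_1+(l-1)\min\{b_1,e\}$. By \eqref{vw} and \eqref{omega}, the error
has weight at least $w(\xi)+\omega/p>w(\xi)+b_1$. Now \eqref{action} follows
from $\Psi_1(y\xi)=(\sigma_1y-y)\xi+\sigma_1(y)\Psi_1\xi$.

(b) The operator $\Psi_2$ is $K_1$-linear and commutes with $\Psi_1$. So by
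(a), $\Psi_1$ raises all weights by at least $b_1$, and $\Psi_2$ by at least
$e$. Hence $f$ raises all weights by at least the stated minimum.

Let $k$ be least among the pairs $(j,k)$ that attain the minimum. By (a),
modulo higher weight, the coefficient of $\Psi_2^k\rho$ in $f\rho$ is
$\sum_j\alpha_{j,k}\,x\,(\sigma_1-1)^jx^{-1}$. Its terms have the valuations
$v_1(\alpha_{j,k})+jb_1$, which are distinct modulo $p$. This proves the
formula for $w(f)$, and the other statements follow.
\end{proof}

Let $\euB=\{f\in K_0[G]:f\rho\in\euP_2^h\}$. The trace argument in the next
lemma is standard; compare \cite{byott97,bon02}.

\begin{lemma}\label{generator}
The ideal $\euP_2^h$ is free if and only if $\euB$ is closed under
multiplication. In that case $\euA=\euB$, and every element of valuation
$h+c$ is a generator.
\end{lemma}

\begin{proof}
We have $\euA\subseteq\euB$ and $\euP_2^h=\euB\rho$. So if $\euB$ is closed
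under multiplication, then $\euA=\euB$ and $\euP_2^h$ is free.

For the converse, we first show that $\euA$ is local, that is, has no
idempotents except $0$ and $1$. In characteristic $p$ this holds already for
$K_0[G]$. The different of $K_2/K_0$ is $\euP_2^d$, where
$d=p^2u_2+p^2-1-b_2<v_2(p)$. If $f=\sum\alpha_\sigma\sigma\in\euA$ and
$y\in\euO_2$, then the endomorphism $yf$ of $\euP_2^h$ has trace
$\alpha_1\Tr(y)$, where $\Tr=\Tr_{K_2/K_0}$. Hence
$v_2(\alpha_1)\geq-d>-v_2(p)$. In characteristic $0$, an idempotent of rank
$s$ has $\alpha_1=s/p^2$, so $s$ is $0$ or $p^2$.

Now let $\euP_2^h=\euA\rho'$, and let $\rho''=f\rho'$ be any element of
valuation $h+c$. Since $\Tr(\euP_2^i)=\euP_0^{\lfloor(i+d)/p^2\rfloor}$ and
$h+c+d\equiv-1\bmod p^2$, the element $\Tr(\rho'')$ generates
$\Tr(\euP_2^h)$. So the augmentation of $f$ is a unit, and $f$ is a unit of
the local ring $\euA$. Thus $\rho''$ is a generator. Taking $\rho''=\rho$
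gives $\euB=\euA$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Let $g=0$, and write $v(f)=p\,w(f)$. By \eqref{vw},
$v(f)=v_2(f\rho)-v_2(\rho)$ and $\euB=\{f:v(f)\geq-c\}$. In the ring
$\{f:v(f)\geq0\}$ we have
$$\Psi_1^p+1\equiv\sigma_1^p\sum_{k=0}^{p-1}\binom\mu k^p\Psi_2^{pk}\bmod p,$$
and the $k$th term has $v\geq k(pb_1+\omega)$. With \eqref{omega}, we obtain
\begin{equation}\label{powers}
v(\Psi_2^p)\geq pb_2+p^2,\qquad
v\big(\Psi_1^p-(\sigma_1^p-1)\big)\geq p^2b_1+p^2.
\end{equation}
If $G$ is cyclic, then $\sigma_1^p-1=\Psi_2$, and it follows that
$b_2=v(\Psi_2)\geq p^2b_1$.

By Lemma \ref{weight}, $\euB$ has an $\euO_0$-basis of elements
$\Phi_{j,k}\in K_0\Psi_1^j\Psi_2^k$ with $v(\Phi_{j,k})=r_{j,k}-c$. Write
$\Phi_{j,k}\Phi_{j',k'}=\alpha\Psi_1^J\Psi_2^K$, where $J=j+j'$ and $K=k+k'$.
Then
$$v_2(\alpha)+Jpb_1+Kb_2=r_{j,k}+r_{j',k'}-2c>-c-p^2.$$
If $J,K<p$, the product lies in $\euB$ exactly when the inequality in
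\eqref{cond1} holds. If $K\geq p$, it lies in $\euB$ by \eqref{powers}. If
$J\geq p$, then by \eqref{powers} it is congruent modulo $\euB$ to $0$ when
$G$ is elementary abelian, and to $\alpha\Psi_1^{J-p}\Psi_2^{K+1}$ when $G$
is cyclic. For $K\geq p-1$, this last element lies in $\euB$, by
\eqref{powers} and $b_2\geq p^2b_1$. For $K<p-1$, it lies in $\euB$ exactly
when the inequality in \eqref{cond2} holds. Lemma \ref{generator} finishes
the proof.\qed

\subsection{Proof of Theorem \ref{main}(ii)}
Let $g>0$, so that weights are integers. For $a\in\mathbb Z$ put
$$n_a=\left\lfloor\frac{pa+c}g\right\rfloor,\qquad
\mathfrak R_a=\{f\in K_0[G]:w(f)\geq a\}.$$
A sum $\sum_ly_l\Psi_2^l\rho$ lies in $\euP_2^h$ if and only if each of its
terms does. By \eqref{vw}, a term $y\Psi_2^l\rho$ of weight $a$ does so if
and only if $l\leq n_a$.

\subsubsection{Sufficiency}
If $(g,c)=(1,p-1)$, then $n_{-1}<0$ and $n_0=p-1$, so $\euB=\mathfrak R_0$.
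If \eqref{cond3} holds, then $n_{-1}<0$, $n_0=0$ and $n_2\geq p-1$, so
$$\euO_0+\mathfrak R_2\subseteq\euB\subseteq\euO_0+\mathfrak R_1.$$
Since $\mathfrak R_a\mathfrak R_{a'}\subseteq\mathfrak R_{a+a'}$, in both
cases $\euB$ is closed under multiplication.

\subsubsection{Passage to leading terms}
Define $t$ by $e\equiv tb_1\bmod p$ and $2\leq t\leq p$. There are
$\beta,\gamma\in K_0$ with
$x^p/\beta\equiv\eta/(\gamma x^{t-1})\equiv1\bmod\euP_1$. The graded ring
$\gr K_0[G]=\bigoplus_a\mathfrak R_a/\mathfrak R_{a+1}$ is an algebra over
$\gr K_0=\kappa[\pi_0^{\pm1}]$, where $\pi_0$ has weight $p$. Choose a
$\kappa$-algebra map $\gr K_0\to\kb$ sending the leading term of $\beta$ to
$1$, and put
$$R=\gr K_0[G]\otimes_{\gr K_0}\kb=\bigoplus_{i\in\mathbb F_p}R_i.$$
Here $R_i\cong(\mathfrak R_a/\mathfrak R_{a+1})\otimes_\kappa\kb$ for each
$a\equiv ib_1\bmod p$.

Let $D\in R_1$ and $T\in R_t$ be the images of the leading terms of $-\Psi_1$
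and $-\gamma\Psi_2$. By Lemma \ref{weight}, $T^p=0$ and the $D^jT^k$ with
$0\leq j,k<p$ are a basis of $R$. Let $\Theta_i\in R_i$ be the image of the
leading term of the element $f$ with $f\rho=x^{-i}\rho$. It depends only on
$i$ modulo $p$. Taking $y=x^{-i}$ in \eqref{action} gives
\begin{equation}\label{rec}
\Theta_0=1,\qquad i\Theta_i=D\Theta_{i-1}-T\Theta_{i-t}.
\end{equation}

The elements $T^l\Theta_{i-tl}$, $0\leq l<p$, are a basis of $R_i$, because
they correspond to the terms $y\Psi_2^l\rho$ of a given weight. Let $U_i(n)$
be the span of those with $l\leq n$. Since $b_1\equiv-g\bmod p$, the image of
$\euB\cap\mathfrak R_a$ spans $U_{-a/g}(n_a)$. Write $U^2$ for the span of all
products of two elements of $U$. If $\euP_2^h$ is free, Lemma \ref{generator}
gives
\begin{equation}\label{closed}
U_{-a/g}(n_a)^2\subseteq U_{-2a/g}(n_{2a})\quad\text{for all }a\in\mathbb Z.
\end{equation}
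There are three obstructions to this.

\begin{proposition}\label{obstruct}
\textup{(a)} $\Theta_i^2\neq0$ for every $i$.

\textup{(b)} If $1\leq n\leq p-2$, then $U_0(n)^2\not\subseteq U_0(n)$.

\textup{(c)} Suppose that $c<g$ and $N=\lfloor(2p+c)/g\rfloor\leq p-2$. Put
$n=\lfloor N/2\rfloor$ and $i=-1/g\in\mathbb F_p$. Then
$U_i(n)^2\not\subseteq U_{2i}(N)$.
\end{proposition}

The proof is given in \S2.5.

\subsubsection{Necessity}
Assume \eqref{closed}. If $c\geq p$, the least $a$ with $n_a\geq0$ is
negative, and so $n_{2a}<0$. Then $\Theta_{-a/g}^2=0$, contrary to (a). Thus
$c<p$. By (b), $n_0=\lfloor c/g\rfloor$ is $p-1$ or $0$. In the first case
$(g,c)=(1,p-1)$. In the second case $c<g$. As
$\lfloor n_2/2\rfloor\leq n_1$, part (c) then forces $n_2\geq p-1$. This is
\eqref{cond3}.\qed

\subsection{Proof of Proposition \ref{obstruct}}
The case $t=p$ is short, and we treat it first. For $t<p$ we describe $U_i(n)$
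in two ways. The first controls which monomials occur in its elements. The
second lifts those elements to polynomials, where products cannot vanish.

\subsubsection{The case $t=p$}
Here \eqref{rec} reads $(T+i)\Theta_i=D\Theta_{i-1}$, and $U_i(n)$ consists
of the multiples of $\Theta_i$ by polynomials in $T$ of degree at most $n$.
Part (b) is clear. For $0\leq i<p$,
$$\Theta_i^2=F(T)\Theta_{2i},\qquad F(T)=\prod_{l=1}^i\frac{T+i+l}{T+l}.$$
As $F$ has at most a simple zero at $0$, part (a) follows.

Suppose that (c) fails, and expand $F=\sum F_kT^k$. Then $F_k=0$ whenever
$N-l<k\leq p-1-l$ for some $0\leq l\leq2n$. Since $N\leq p-2$, these
intervals cover $N-2n<k<p$. So $F$ is congruent modulo $T^p$ to a polynomial
$C$ of degree at most $N-2n\leq\min\{1,p-2\}$. For $p=2$ this is false, as
$F\equiv T$. For odd $p$, write $F=A/B$ in lowest terms. Both $A$ and $B$
have degree $\min\{i,p-i\}\geq1$. Then $A-BC$ is divisible by $T^p$ and has
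degree at most $(p+1)/2<p$. So $A=BC$, a contradiction.

\subsubsection{A description by monomials}
For the rest of \S2.5 let $2\leq t<p$, and put $q=(p-1)/2$. Define
$$\Lambda_i=\{(j,k):0\leq j,k<p,\ j+tk\equiv i\bmod p\},$$
$$[j,k]=\frac{D^j(-T/t)^k}{j!\,k!},\qquad
E_i=\sum_{(j,k)\in\Lambda_i}[j,k].$$
Call $j+k$ the degree of $(j,k)$. Each of $j$, $k$ and $j+k$ takes every
value modulo $p$ exactly once on $\Lambda_i$. The degrees add up to $p(p-1)$,
so exactly $q$ points of $\Lambda_i$ have degree at least $p$.

\begin{lemma}\label{monomial}
We have $D^p=0$ and $\Theta_i=E_i/E_0$. For $0\leq n<p$,
$$E_0U_i(n)=\Big\{\sum_{(j,k)\in\Lambda_i}\chi(k)[j,k]:
\chi\text{ a polynomial over }\kb,\ \deg\chi\leq n\Big\}.$$
\end{lemma}

\begin{proof}
Put $Y_i=\sum_{k<p}(T/t)^k\Theta_{i-tk}/k!$. From \eqref{rec} and $T^p=0$ we
get $DY_{i-1}=iY_i$. Hence $Y_j=D^jY_0/j!$ for $0\leq j<p$, and $D^pY_0=0$.
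Since $Y_0$ is a unit, $D^p=0$. Inverting the truncated exponential gives
$\Theta_i=\sum_{k<p}(-T/t)^kY_{i-tk}/k!=E_iY_0$, and the case $i=0$ shows
that $Y_0=1/E_0$. Finally,
$(-T/t)^lE_{i-tl}=\sum_{\Lambda_i}k(k-1)\cdots(k-l+1)[j,k]$.
\end{proof}

Thus a nonzero element of $E_0U_i(n)$ has at most $n$ vanishing coefficients
on $\Lambda_i$. Conversely, any set of at most $n$ points is the exact set of
vanishing coefficients of some element.

\subsubsection{A description by polynomials}
Let $S_i$ be the set of all $j+k$ with $j,k\geq0$ and $j+tk\equiv i\bmod p$.
It is obtained from the degrees on $\Lambda_i$ by adding nonnegative multiples
of $p$. So it omits exactly $q$ nonnegative integers, all less than $p$. Let
$\hat R_i\subseteq\kb[[z]]$ be the space of power series with exponents in
$S_i$. Then $\hat R_i\hat R_{i'}\subseteq\hat R_{i+i'}$.

Let $\pr_i:\hat R_i\to R_i$ be the linear map with kernel $z^p\hat R_i$ that
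sends $z^{j+k}$ to $D^jT^k$ for $(j,k)\in\Lambda_i$. Because $D^p=T^p=0$, we
have $\pr_{i+i'}(AA')=\pr_i(A)\pr_{i'}(A')$. Note that $\pr_1(z)=D$ and
$\pr_t(z)=T$.

The polynomial $\psi(Z)=Z-1-(Z^t-1)/t$ has a zero of order exactly $2$ at
$Z=1$. Define $\epsilon_i\in\kb[z]$, for $i\in\mathbb F_p$, by
\begin{equation}\label{gen}
\sum_i\epsilon_iZ^i=\sum_{k=0}^q\frac{z^k\psi(Z)^k}{k!}
\quad\text{in }\kb[z,Z]/(Z^p-1).
\end{equation}
In this ring $\psi^{q+1}=\psi^q\psi'=0$. Setting $z=0$, setting $Z=1$, and
applying $Z\,d/dZ$ give
\begin{equation}\label{eps}
\epsilon_0(0)=1,\qquad\sum_i\epsilon_i=1,\qquad
i\epsilon_i=z(\epsilon_{i-1}-\epsilon_{i-t}).
\end{equation}
The coefficient of $Z^i$ in $(Z-1)^{p-1-k}$ is $(-1)^k\binom{i+k}k$, a
polynomial of degree $k$ in $i$. Also $\psi^q$ and $\psi^{q-1}$ vanish at $1$
to orders exactly $p-1$ and $p-3$. Therefore
\begin{equation}\label{top}
\epsilon_i=C\,(z^q+Q(i)z^{q-1}+\text{lower terms}),
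\end{equation}
where $C\neq0$ is independent of $i$, and $Q$ is a polynomial of degree
exactly $2$.

By \eqref{eps} and induction on the exponent of $z$, we have
$\epsilon_i/\epsilon_0\in\hat R_i$. The elements
$\pr_i(\epsilon_i/\epsilon_0)$ satisfy \eqref{rec}, which has only one
solution since the ideal $(D,T)$ is nilpotent. So
$\pr_i(\epsilon_i/\epsilon_0)=\Theta_i$. Define a linear map
$f\mapsto\tilde f$ from $R_i$ to $\kb[z]$ by
$T^l\Theta_{i-tl}\mapsto z^l\epsilon_{i-tl}$. Then
$\pr_i(\tilde f/\epsilon_0)=f$, and $f\in U_i(n)$ if and only if
$\deg\tilde f\leq q+n$.

Let $W_i(N)$ be the space of polynomials $H$ of degree less than $N$ with
$H/\epsilon_0^2\in\hat R_i$. Suppose that $f,f'\in U_i(n)$ and
$f''=ff'\in U_{2i}(N)$, where $2n\leq N$. Then
$(\tilde f\tilde f'-\epsilon_0\tilde f'')/\epsilon_0^2$ lies in the kernel of
$\pr_{2i}$, and its numerator has degree at most $p-1+N$. Hence
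\begin{equation}\label{lift}
\tilde f\tilde f'=\epsilon_0\tilde f''+z^pH,\qquad H\in W_{2i}(N).
\end{equation}

\begin{lemma}\label{small}
$\dim W_i(N)\leq\max\{0,N-q\}$.
\end{lemma}

\begin{proof}
It suffices to show that a nonzero $H=\sum H_kz^k$ in $W_i(N)$ has degree at
least $q$. Let $\lambda=1-1/t\neq0$, and work modulo $z^p$, where the
exponential series makes sense. The right side of \eqref{gen} is
$\exp(-\lambda z)\exp(zZ)\exp(-zZ^t/t)$. So $\exp(\lambda z)\epsilon_0$ has
its exponents in $S_0$, and $\exp(2\lambda z)H$ has its exponents in $S_i$.
For $0\leq s<p$, the coefficient of $z^s$ in the latter is
$(2\lambda)^s/s!$ times
$$\sum_kH_k(2\lambda)^{-k}s(s-1)\cdots(s-k+1).$$
This is a nonzero polynomial in $s$ of degree $\deg H$. It vanishes at the
$q$ integers omitted by $S_i$, which are distinct modulo $p$.
\end{proof}

\begin{lemma}\label{products}
\textup{(1)} If $0\neq f\in U_i(n)$ and $2n\leq q$, then $f^2\neq0$.

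\textup{(2)} If $i\neq0$, then $\Theta_i^2\notin U_{2i}(q)$.

\textup{(3)} Let $q<N\leq p-2$ and $n=\lfloor N/2\rfloor$. If
$U_i(n)^2\subseteq U_{2i}(N)$, then the set
$B=\{(j,k)\in\Lambda_i:j+k\leq n\}$ has at least $n+1+q-N$ elements.
\end{lemma}

\begin{proof}
For (1) and (2), use \eqref{lift} with $N=q$, so that $H=0$. If $f^2=0$, then
$\tilde f^2=0$, which proves (1). If $\Theta_i^2=f''\in U_{2i}(q)$, then
$\epsilon_i^2=\epsilon_0\tilde f''$. Comparing degrees and leading
coefficients gives $\tilde f''=\epsilon_{2i}$. Now \eqref{top} gives
$2Q(i)=Q(0)+Q(2i)$. Since $Q$ is quadratic and $p$ is odd, $i=0$.

For (3), we first show that the $\tilde f$ with $f\in U_i(n)$ have no common
zero $z_0\neq0$. Suppose they do, and put
$\varphi(j,k)=\epsilon_{i-j-tk}(z_0)$ for $j,k\geq0$. Then $\varphi(0,k)=0$
for $k\leq n$. There are $\binom{n+3}2>4n+1\geq p$ points of degree at most
$n+1$, so two of them have the same value of $j+tk$ modulo $p$. Their degrees
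differ, because $t\neq1$ and $n+1<p$.

Assume that $\varphi$ vanishes in all degrees less than $s$. By \eqref{eps},
it is constant in degree $s$. If $s\leq n$, the constant is $\varphi(0,s)=0$.
If $s>n$, a translate of our pair of points has one member of degree $s$ and
one of smaller degree, so the constant is again $0$. Thus $\varphi=0$,
contrary to $\sum\epsilon_i=1$.

As $\kb$ is infinite and $\epsilon_0(0)\neq0$, we can therefore fix
$f\in U_i(n)$ with $\tilde f$ prime to $\epsilon_0$. Then \eqref{lift}
defines a linear map $f'\mapsto H$ from $U_i(n)$ to $W_{2i}(N)$. For $f'$ in
its kernel, $\tilde f'/\epsilon_0$ is a polynomial of degree at most $n$
lying in $\hat R_i$. So the kernel has dimension at most $|B|$, and Lemma
\ref{small} gives $n+1-|B|\leq N-q$.
\end{proof}

\subsubsection{Parts \textup{(a)} and \textup{(b)}}
Part (a) is Lemma \ref{products}(1) with $n=0$.

For (b), let $\delta$ be the derivation of $R=\kb[D,T]/(D^p,T^p)$ with
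$\delta D=0$ and $\delta T=T$. Put $\theta_l=(\delta^lE_0)/E_0$. By Lemma
\ref{monomial}, $\theta_0,\ldots,\theta_n$ is a basis of $U_0(n)$ for $n<p$.
Moreover,
$$\delta\theta_l=\theta_{l+1}-\theta_1\theta_l.$$
Suppose that $U_0(n)$ is an algebra for some $1\leq n\leq p-2$, and take $n$
least. If $n=1$, the nilpotent element $\theta_1$ has square zero. For
$p\geq5$ this contradicts Lemma \ref{products}(1). For $p=3$ it is false
because $\theta_1$ is a unit times $DT$. So $n\geq2$. Then $U_0(n-1)$ is not
an algebra, and hence generates the algebra $U_0(n)$. Since $\delta$ maps
$U_0(n-1)$ into $U_0(n)$, it preserves $U_0(n)$. But then
$\theta_{n+1}=\delta\theta_n+\theta_1\theta_n\in U_0(n)$, a contradiction.

\subsubsection{Part \textup{(c)}}
Suppose that $U_i(n)^2\subseteq U_{2i}(N)$. By Lemma \ref{products}(2),
$q<N\leq p-2$. Hence $p\geq5$ and $g\geq3$. From
$g(q+1)\leq2p+c\leq2p+g-1$ we get $g\leq4+2/(p-1)$. So $g$ is $3$ or $4$. Let
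$B$ be as in Lemma \ref{products}(3).

\smallskip\noindent\emph{The case $g=4$.} Here $N=q+1$, so $|B|\geq n$. Let
$p\geq7$, so that $n\geq2$. The points of $B$ have distinct positive degrees,
so the degrees $1$ and $2$ both occur. Thus
$i\in\{1,t\}\cap\{2,1+t,2t\}$, which forces $i\in\{1,2\}$. This contradicts
$4i=-1$. The prime $p=5$ is treated in \S3.1.

\smallskip\noindent\emph{The case $g=3$.} There are two possibilities:
$$\begin{array}{lllll}
\text{(I)}&p=3m+1,&m\text{ even},&i=m,&N\in\{2m,2m+1\};\\
\text{(II)}&p=3m+2,&m\text{ odd},&i=2m+1,&N\in\{2m+1,2m+2\}.
\end{array}$$
In both, Lemma \ref{products}(3) gives
\begin{equation}\label{dense}
|B|\geq\lceil m/2\rceil.
\end{equation}
In (I), $B$ lies in the triangle $\Delta=\{j,k\geq0:j+k\leq m\}$ and contains
its vertex $(m,0)$. In (II), no point of $B$ has $k=0$, so
$B-(0,1)\subseteq\Delta$. Put $t_0=2$ in (I) and $t_0=(p+1)/2$ in (II).

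We claim that $t=t_0$, unless $p\in\{5,7,11,13,19\}$. Exclude these primes,
so that $m=5$ or $m\geq7$. A translate of $B+B+B$ consists of points of
degree less than $p$ in a single $\Lambda_{i'}$. So $|B+B+B|\leq q+1$.
Suppose that $B$ is not collinear, and triangulate its convex hull with
vertex set $B$. There are at least $2|B|-3$ edges and at least $|B|-2$
triangles. Each vertex and each triangle contributes one point of $B+B+B$,
each edge contributes two, and these points are distinct. So
$6|B|-8\leq q+1$, which contradicts \eqref{dense}.

Hence $B$ is collinear. Let $(j,k)$ be a shortest difference of two of its
points. Then $(|B|-1)\max\{|j|,|k|,|j+k|\}\leq m$, so by \eqref{dense} the
maximum is at most $2$. Since $j+tk\equiv0$, the vector $\pm(j,k)$ is
$(2,-1)$, $(1,-2)$ or $(1,1)$, and $t$ is $2$, $1/2$ or $-1$ in $\mathbb F_p$.
In (I), only the first direction leads from $(m,0)$ into $\Delta$. In (II),
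$t=2$ gives $B\subseteq\{(1,m)\}$ and $t=-1$ gives $B\subseteq\{(0,m+1)\}$.
This proves the claim.

Now let $t=t_0$, and allow any $p\geq5$ other than $7$. Put $\ell=j+2k$ in
(I) and $\ell=2j+k$ in (II). Then $\Lambda_i$ is defined by
$\ell\equiv m\bmod p$. It has $s=\lfloor m/2\rfloor+1$ points with $\ell=m$,
and we have $s\leq n$ and $2s\leq q$. By Lemma \ref{monomial}, there is a
nonzero $f\in U_i(s)$ such that $E_0f$ involves only points with
$\ell\geq m+p$. Then $E_0f^2=(E_0f)^2/E_0$ is nonzero by Lemma
\ref{products}(1), and involves only points of $\Lambda_{2i}$ with
$\ell\geq2m+2p$. There are $\lceil m/2\rceil$ such points. But a nonzero
element of $E_0U_{2i}(N)$ involves at least
$p-N\geq\max\{2,m\}>\lceil m/2\rceil$ points. This is a contradiction.

What remains is $g=3$ with $p\in\{5,7,11,13,19\}$, and $g=4$ with $p=5$.

\section{Small primes and examples}

\subsection{The remaining cases of Proposition \ref{obstruct}(c)}
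We keep the notation and the assumption of \S2.5.5. Let $g=3$. A point
$(j,k)$ with $k\geq1$ lies in $\Lambda_i$ exactly when $t=(i-j)/k$ in
$\mathbb F_p$. Listing these quotients for $j+k\leq n$ shows that
\eqref{dense} leaves only the following values of $t$.
$$\begin{array}{c|c|c|c|c|c}
p&5&7&11&13&19\\ \hline
t&3&2,3,4,5,6&6&2,3,4,8,10&2,3,5,6,11
\end{array}$$
The value $t=t_0$ has been excluded for $p\neq7$, which disposes of $p=5$ and
$p=11$. For $p=7,13,19$ we have $i=n=m$ and $N\leq2m+1$.

Define the rank of a point of $\Lambda_i$ to be the number of points of
$\Lambda_i$ of smaller degree. Multiplication by $E_0$ does not change the
term of lowest degree. So by Lemma \ref{monomial}, the lowest terms of the
nonzero elements of $U_i(n)$ occur exactly at the points of rank at most $n$.
We therefore reach a contradiction if $\nu,\nu'\in\Lambda_i$ have rank at
most $m$, while $\nu+\nu'$ lies in $\Lambda_{2i}$ and has rank greater than
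$2m+1$. The following table gives such points.
$$\begin{array}{ccc|ccc|c}
p&m&t&\nu&\nu'&\nu+\nu'&\text{ranks}\\ \hline
7&2&3&(3,2)&(3,2)&(6,4)&2,\ 2,\ 6\\
 & &5&(1,3)&(4,1)&(5,4)&1,\ 2,\ 6\\
 & &6&(3,1)&(0,5)&(3,6)&1,\ 2,\ 6\\ \hline
13&4&3&(5,4)&(5,4)&(10,8)&3,\ 3,\ 11\\
 & &4&(5,3)&(2,7)&(7,10)&3,\ 4,\ 10\\
 & &8&(6,3)&(6,3)&(12,6)&4,\ 4,\ 11\\
 & &10&(7,1)&(2,8)&(9,9)&3,\ 4,\ 11\\ \hline
19&6&3&(7,6)&(7,6)&(14,12)&5,\ 5,\ 15\\
 & &5&(4,8)&(4,8)&(8,16)&4,\ 4,\ 14\\
 & &6&(8,6)&(8,6)&(16,12)&6,\ 6,\ 16\\
 & &11&(8,5)&(8,5)&(16,10)&5,\ 5,\ 16
\end{array}$$

Five cases are left. Two have $p=7$, $g=3$ and $i=n=2$, and three have $p=5$,
$g=4$ and $i=n=1$. In each, we square an element
$F=\sum_{\Lambda_i}\chi(k)[j,k]$ of $E_0U_i(n)$. The product $[j,k][j',k']$
equals $\binom{j+j'}j\binom{k+k'}k[j+j',k+k']$ if $j+j'<p$ and $k+k'<p$, and
is zero otherwise.
$$\begin{array}{cc|c|l}
p&t&\chi(k)&F^2\\ \hline
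7&2&k(k-1)&2[6,6]\\
7&4&k(k-2)&4[5,5]\\
5&2&k&3[4,4]\\
5&3&k&2[3,3]+4[0,4]\\
5&4&k&2[4,2]
\end{array}$$
Every point in the last column is maximal in $\Lambda_{2i}$ for the
componentwise order, so $F^2/E_0=F^2$. In each row the coefficients have
nonzero sum. But the values of a polynomial of degree at most $p-2$ on
$\mathbb F_p$ sum to zero. So by Lemma \ref{monomial},
$(F/E_0)^2\notin U_{2i}(p-2)$. This completes the proofs of Proposition
\ref{obstruct} and Theorem \ref{main}.\qed

\subsection{The ring of integers}

\begin{corollary}\label{ring}
Under the hypotheses of Theorem \ref{main}, $\euO_2$ is free if and only if
one of the following holds:
\begin{enumerate}
\item[(a)] $g=0$ and $r(b_2)\mid p^2-1$;
\item[(b)] $p$ is odd, $g=1$ and $r(b_2)=p-1$;
\item[(c)] $(p,g,r(b_2))$ is $(2,3,1)$ or $(5,3,2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $c=r(b_2)$. Let $g=0$. If $G$ is cyclic, then $b_2-p^2b_1$ is
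nonnegative and congruent to $c$ modulo $p^2$, so \eqref{cond2} holds. We have
$r_{j,k}=r((1+pj+k)b_2)$. Thus \eqref{cond1} is the carry-free condition
reached at the end of \cite[\S2.4]{BE}, which by \cite{byott08,BE2} is
equivalent to $r(b_2)\mid p^2-1$.

Let $g>0$. The pairs $(g,c)$ with $p\nmid g$ that are allowed by Theorem
\ref{main}(ii) are $(1,0)$ and $(1,p-1)$; $(2,0)$ and $(2,1)$ for odd $p$;
$(3,2)$ for $p=5$; $(4,2)$ for $p=3$; and $(3,0)$, $(3,1)$, $(5,1)$ for
$p=2$. Since $c+g\equiv pe\bmod p^2$ and $e\not\equiv c\bmod p$, the number
$(c+g)/p$ is an integer not congruent to $c$ modulo $p$. This leaves (b) and
(c).
\end{proof}

\subsection{The deficit and Galois scaffolds}
By \cite[\S4]{keating} and \cite[Thm 4.4]{bon02}, there is a Galois scaffold
in the sense of \cite{BCE} if and only if
$$v_2(fy)-v_2(y)\geq v_2(f\rho)-v_2(\rho)\quad\text{for all }
f\in K_0[G],\ y\in K_2^\times.$$
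For $g=0$ this holds by Lemma \ref{weight}(b). For $g>0$, take
$y=f\rho=x^{-1}\rho$, so that the right side is $pb_1$. By \S2.5.1 or Lemma
\ref{products}(2), $\Theta_1^2\notin U_2(0)$. So by \eqref{vw} the left side
is at most $pb_1-g$. Hence there is a Galois scaffold exactly when $g=0$.

\subsection{Examples}
Let $K_0=\kappa((\pi_0))$, and use the notation of \S2.1.

\subsubsection{Every positive deficit prime to $p$ occurs}
Given $g>0$ prime to $p$, choose $b_1>g$ with $b_1\equiv-g\bmod p^2$. Take
$G$ cyclic and $\beta_2=\mu_1^p\beta_1$, where
$p^2v_0(\mu_1)=g-(p^2-1)b_1$. By Lemma \ref{formula} and its proof,
$b_2=p^2b_1-g$ and the deficit is $g$. So every pair $(g,c)$ listed in the
proof of Corollary \ref{ring} belongs to some free ideal.

\subsubsection{A free ring of integers without a scaffold}
Let $p$ be odd and $\zeta\in\kappa\setminus\mathbb F_p$. Take $G$ elementary
abelian, $\beta_1=\pi_0^{1-p}$ and $\beta_2=\zeta^p\beta_1+\pi_0^{-1}$. Then
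$b_1=b_2=p-1$ and $e_{p-1}=1$, so $g=1$. The free ideals are the $\euP_2^h$
with $h\equiv0$ or $p-1\bmod p^2$.

\subsubsection{Condition \eqref{cond2} is needed}
Let $\beta_1=\pi_0^{-1}$ and $\beta_2=\pi_0^{-p-1}$. For either group $G$ we
have $b_1=1$, $b_2=p^2+1$ and $g=0$. Take $h=1-p$, so that $c=p$. Then
$r_{j,k}<c$ only for $j=p-1$, so \eqref{cond1} holds. But \eqref{cond2} fails
for $j=j'=p-1$ and $k=k'=0$. Thus $\euP_2^{1-p}$ is free in the elementary
abelian extension and not in the cyclic one, although both have a Galois
scaffold and their ramification numbers agree.

\end{document}
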